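\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmtop}{Theorem~\ref{thm:top}}
\newtheorem*{thmsmooth}{Theorem~\ref{thm:smooth}}
\newtheorem*{corself}{Corollary~\ref{cor:self}}
\newtheorem*{thmsat}{Theorem~\ref{thm:sat}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diam}{diam}

\title{The universality of the knot concordance space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

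\begin{abstract}
Cochran and Harvey found quasi-$n$-flats in the knot concordance space, and isometric self-embeddings for its homology metric. We show that every countable metric space with integer distances embeds isometrically in the topological concordance space, for both the slice genus metric and the homology metric. In the smooth category we obtain such embeddings up to an additive error that grows as slowly as one wishes. Hence every separable metric space embeds quasi-isometrically in each concordance space. It also follows that the slice genus metric admits self-similarities of every positive integer ratio, exact in the topological category and approximate in the smooth one, with no appeal to the Poincar\'e conjecture. Finally, every winding number $\pm1$ satellite operator changes homology distances by at most one.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

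Two oriented knots in $S^3$ are \textit{concordant} if they cobound a smooth annulus in $S^3\times[0,1]$. The concordance classes form a countable abelian group $\C$. Allowing locally flat annuli, exotic smooth structures, or $\Z[\frac1n]$-homology cobordisms gives quotients $\C^{top}$, $\C^{ex}$ and $\C^{1/n}$. Cochran and Harvey \cite{CH} studied two distances on each of these groups. The \textit{slice genus metric} $d_s$ is the least genus of a cobordism between two knots. The \textit{homology metric} $d_H$, which on $\C$ itself is only known to be a pseudo-metric, measures the smallest $4$-manifold in which they become concordant. We write $(\C^*,d_*)$ for any one of these spaces.

Two results of \cite{CH} concern which metric spaces occur inside $\C^*$. The first is that $\C$, $\C^{ex}$ and $\C^{top}$ contain quasi-isometric copies of every $\R^n$ \cite[Theorem 4.1]{CH}. The second is that strong winding number $\pm1$ satellite operators embed $(\C^*,d_H)$ isometrically in itself, where for $\C$ one assumes the smooth $4$-dimensional Poincar\'e conjecture \cite[Theorem 6.6]{CH}. Together with A.~Levine's non-surjectivity theorem \cite{Lev}, this supports the conjecture of \cite{CHL} that $\C$ is a fractal space. In related work, Livingston studied the stable slice genus on subgroups of small rank \cite{Liv}, and Jabuka, Liu and Moore showed that many knot graphs are not hyperbolic \cite{JLM}. For the Gordian distance, Gambaudo and Ghys found quasi-flats \cite{GG} and March\'e found a tree of infinite valence \cite{Mar}.

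Call a metric space \textbf{integral} if all of its distances are integers. Every subspace of $\C^*$ is countable and integral. In Section~\ref{sec:top} we show that in the topological category there is no other restriction. Let $C(2^\N,\Z)$ be the group of continuous integer-valued functions on the Cantor set.

\begin{thmtop}
There is a homomorphism $\Phi:C(2^\N,\Z)\to\C^{top}$ such that
$$\|\Phi(\varphi)\|_H^{top}=g_{top}(\Phi(\varphi))=\max|\varphi|$$
for all $\varphi$. Every countable integral metric space embeds isometrically in $(\C^{top},d_s^{top})$ and in $(\C^{top},d_H^{top})$.
\end{thmtop}

The surfaces in this theorem come from Freedman's work, so they are not known to be smooth. In Sections~\ref{sec:gates} and~\ref{sec:smooth} we give a different construction, which works in all categories at once.

\begin{thmsmooth}
Let $(X,d)$ be a countable integral metric space, and let $\theta:\Z_{\geq0}\to[0,\infty)$ be any function tending to infinity. There is a map $\kappa:X\to\C$, with algebraically slice values, such that
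$$d(u,v)-\theta(d(u,v))\leq d_*(\kappa(u),\kappa(v))\leq d(u,v)$$
for all $u,v\in X$ and each of the metrics $d_*$.
\end{thmsmooth}

The function $\theta$ may vanish on any finite interval. So if $X$ is bounded, the embedding can be taken to be isometric. The theorem also implies that every separable metric space, locally compact or not, embeds quasi-isometrically in $\C^*$, and that $\C^*$ has no coarse embedding in a reflexive Banach space (Corollary~\ref{cor:sep}).

Since $X$ may be the concordance space itself, rescaled, we obtain self-similarities. They are not constructed as satellite operators. On the other hand they exist for the slice genus metric, at every integer ratio, and unconditionally.

\begin{corself}
Let $k\geq1$ be an integer. For either metric on $\C^{top}$, there are infinitely many maps $\C^{top}\to\C^{top}$ with pairwise disjoint images that multiply all distances by $k$. For any $\theta$ as in Theorem~\ref{thm:smooth}, there are infinitely many injections $\C\to\C$ with pairwise disjoint images that send points at $d_s$-distance $D$ to points at $d_s$-distance between $kD-\theta(kD)$ and $kD$.
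\end{corself}

For satellite operators, a short addition to the argument of \cite{CH} removes the hypothesis ``strong'' at a cost that does not depend on the pattern.

\begin{thmsat}
If $P$ is any pattern of winding number $\pm1$ then, on $\C$, $\C^{ex}$ and $\C^{top}$,
$$d_H^*(K,J)-1\leq d_H^*(P(K),P(J))\leq d_H^*(K,J).$$
\end{thmsat}

We do not know whether Theorem~\ref{thm:smooth} holds with $\theta=0$ for unbounded $X$; see Remark~\ref{rem:theta}.

\section{Norms and fillings}\label{sec:norms}

All manifolds are oriented. Let $M_K$ be the zero-framed surgery on $K$, and let $-K$ be the reverse of the mirror image. We write $g_s$ and $g_{top}$ for the smooth and topological slice genus.

The homology norm $\|K\|_H$ is the minimum of $\frac12(\beta_2(W)+|\sigma(W)|)$ over compact smooth $4$-manifolds $W$ such that $\partial W=M_K$, the map $H_1(M_K)\to H_1(W)$ is an isomorphism, and the meridian normally generates $\pi_1(W)$. It is used on both $\C$ and $\C^{ex}$. For $\|K\|_H^{top}$ one allows topological $W$. For $\C^{1/n}$ one takes homology with $\Z[\frac1n]$ coefficients and drops the condition on $\pi_1$. In every case $d_*(K,J)=\|K\#-J\|_*$.

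\begin{defn}
A \textbf{filling} of $K$ is a compact connected topological $4$-manifold $Z$ with $\partial Z=M_K$ such that $H_1(M_K;\Q)\to H_1(Z;\Q)$ is an isomorphism. Let $\beta(K)$ be the least second Betti number of a filling of $K$.
\end{defn}

The number $\beta(K)$ is a concordance invariant. A filling has $\beta_1=1$ and $\beta_3=0$, so $\beta_2(Z)=\chi(Z)$. Each homology norm is at most the slice genus in the same category, which is at most $g_s$ \cite[\S3.5]{CH}. Hence all of the norms satisfy
\begin{equation}\label{eq:sandwich}
\tfrac12\beta(K)\leq\|K\|_*\leq g_s(K).
\end{equation}

For a closed $3$-manifold $M$ and a homomorphism $\phi:\pi_1(M)\to\Gamma$, let $\rho(M,\phi)$ be the von Neumann $\rho$-invariant. If $\phi$ extends over a cobordism, then the $\rho$-invariants of the two ends differ by the $L^2$-signature of the cobordism minus its ordinary signature. We refer to \cite[\S5]{COT} for background. We will use the following results.

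\begin{thm}\label{thm:known}\
\begin{enumerate}
\item \textup{(Cha \cite[Theorem 1.1, Proposition 2.1]{Cha})} Let $Z$ be a compact connected topological $4$-manifold with boundary $M$, and let $\phi:\pi_1(Z)\to\Gamma$ be a non-trivial homomorphism to a poly-torsion-free-abelian group. Then $H_2(Z;\Q\Gamma)$ has rank at most $\beta_2(Z)$, and $|\rho(M,\phi)|\leq2\beta_2(Z)$.
\item \textup{(Cheeger--Gromov \cite{CG})} For each knot $K$ there is a number $\gamma(K)$ such that $|\rho(M_K,\phi)|\leq\gamma(K)$ for every $\phi$.
\end{enumerate}
\end{thm}

If $W$ is as in the definition of $\|K\|_H^{top}$, the Levine--Tristram signature $\sigma_K(\omega)$ is the difference of the $\omega$-twisted and ordinary signatures of $W$. For transcendental $\omega\in S^1$, the case $\Gamma=\Z$ of (1) bounds the twisted signature by $\beta_2(W)$. This gives the familiar inequality
\begin{equation}\label{eq:sig}
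\tfrac12|\sigma_K(\omega)|\leq\|K\|_H^{top}\leq g_{top}(K).
\end{equation}

\section{Existence of isometric embeddings in the topological category}\label{sec:top}

Let $\Lambda=\Z[t^{\pm1}]$ and $z=2-t-t^{-1}$. As $t$ runs over $S^1$, $z$ runs over $[0,4]$. For $f\in\Z[z]$ with $f(0)=1$, let $\langle f\rangle$ be the linking form $(a,b)\mapsto\bar ab/f$ on $\Lambda/(f)$.

Such an $f$ is the Alexander polynomial of a knot $B$ of unknotting number one \cite{Kon,Sak}. After taking the mirror image if necessary, $B$ has Blanchfield form $\langle f\rangle$ \cite[Theorem 1.1]{BF}. With a suitable sign convention its signature function, away from the roots of $f$, is then
\begin{equation}\label{eq:sigB}
\sigma_B(\omega)=\sign f(2-\omega-\bar\omega)-1;
\end{equation}
see \cite{BF}. Our upper bounds come from a theorem of Feller and Lewark \cite[Theorem 1.1]{FL}: \textit{if the Blanchfield form of $K$ is presented by a Hermitian $2g\times2g$ matrix $A(t)$ over $\Lambda$, and $A(1)$ has signature zero, then $g_{top}(K)\leq g$.}

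\begin{thm}\label{thm:top}
There is a homomorphism $\Phi:C(2^\N,\Z)\to\C^{top}$ such that
$$\|\Phi(\varphi)\|_H^{top}=g_{top}(\Phi(\varphi))=\max|\varphi|$$
for all $\varphi$. Every countable integral metric space embeds isometrically in $(\C^{top},d_s^{top})$ and in $(\C^{top},d_H^{top})$.
\end{thm}

The proof uses Alexander polynomials that are, up to sign, squares of units modulo one another. The next lemma produces them one at a time.

\begin{lem}\label{lem:squares}
Let $g_1,\dots,g_m\in\Z[z]$ be positive at a point $z_0>0$. There is an $f\in\Z[z]$ such that $f\equiv1\pmod{zg_1\cdots g_m}$, $f(z_0)<0$, and each $g_j$ is the square of a unit in $\Z[z]/(f)$.
\end{lem}

\begin{proof}
The ring $\mathcal O=\Z[z][y_1,\dots,y_m]/(y_j^2-g_j)$ is free of rank $q=2^m$ over $\Z[z]$. Choose integers $c_1,\dots,c_m$ so that the $q$ real numbers $\sum_j\pm c_j\sqrt{g_j(z_0)}$ differ pairwise by more than $1$. Choose an integer $c_0$ strictly between the largest two, and put $\xi=\sum_j c_jy_j-c_0$. At $z=z_0$, multiplication by $\xi$ has $q$ distinct real eigenvalues. One is positive and the others are negative.

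Let $\delta\in\Z[z]$ be the determinant of $1,\xi,\dots,\xi^{q-1}$ with respect to a basis of $\mathcal O$. By the Vandermonde formula, $\delta(z_0)\neq0$. For a positive integer $N$, put
$$h=Nz\delta^2g_1\cdots g_m,\qquad f=\det(1-h\xi:\mathcal O\to\mathcal O).$$
Then $f\equiv1\pmod h$. For large $N$, one eigenvalue of $1-h\xi$ at $z_0$ is negative and the others are positive, so $f(z_0)<0$.

In $R=\Z[z]/(f)$ the element $h$ is a unit, and hence so are $\delta$ and the $g_j$. Since $\delta$ is a unit, $\mathcal O\otimes R\cong R[X]/(p)$, where $p$ is the characteristic polynomial of $\xi$. In $R$ we have $p(h^{-1})=h^{-q}f=0$. So $X\mapsto h^{-1}$ defines a homomorphism of $R$-algebras $\mathcal O\otimes R\to R$. The image of $y_j$ is a square root of $g_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
List the finite binary words that are empty or end in $1$ as $\tau_1=\varnothing,\tau_2,\dots$, in order of length. Write $j\prec n$ if $\tau_j$ is a proper prefix of $\tau_n$. Let $e_n$ be the indicator function of the set of sequences that begin with $\tau_n$. The $e_n$ form a basis of $C(2^\N,\Z)$. Evaluating at the points $\tau_n000\cdots$, which are dense, gives
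\begin{equation}\label{eq:sup}
\max\Big|\sum_j a_je_j\Big|=\max_n\Big|\sum_{j\preceq n}a_j\Big|.
\end{equation}
For $j\neq n$, put $\epsilon_{jn}=-1$ if $j\prec n$ and $\epsilon_{jn}=1$ otherwise. We construct $f_n\in\Z[z]$ with $f_n(0)=1$ such that
\begin{itemize}
\item[(a)] for $j\neq n$, $\epsilon_{jn}f_j$ is the square of a unit in $\Z[z]/(f_n)$;
\item[(b)] for $n\leq m$, the following open set is non-empty:
$$U(n,m)=\{z\in(0,4): f_j(z)<0\text{ for }j\preceq n,\ f_j(z)>0\text{ for all other }j\leq m\}.$$
\end{itemize}

Start with $f_1=1-z$. Given $f_1,\dots,f_m$, let $n=m+1$ and let $k$ be the largest index with $k\prec n$. Apply Lemma~\ref{lem:squares} to $g_j=\epsilon_{jn}f_j$ and a point $z_0\in U(k,m)$, and call the result $f_n$. Then (a) holds modulo $f_n$ by the lemma. It holds modulo $f_j$ for $j<n$ because $f_n\equiv1$ and $\epsilon_{nj}=1$. For (b), first note that $z_0\in U(n,n)$. If $l\leq m$, then $U(l,m)\subset(1,4)$, so its infimum is a root of one of $f_1,\dots,f_m$. There $f_n=1$. Hence $f_n$ is positive somewhere on $U(l,m)$, and $U(l,n)$ is non-empty.

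Let $B_n$ be a knot with Blanchfield form $\langle f_n\rangle$ as above, and put $\Phi(e_n)=B_n$. Let $\varphi=\sum_{j\leq m}a_je_j$. By \eqref{eq:sigB}, the signature of $\Phi(\varphi)$ on $U(n,m)$ is $-2\sum_{j\preceq n}a_j$. So \eqref{eq:sig} and \eqref{eq:sup} give $\|\Phi(\varphi)\|_H^{top}\geq\max|\varphi|$.

For the upper bound, suppose first that $\varphi$ takes values in $\{0,1\}$. Let $S=\{n:a_n\neq0\}$. All of the sums $\sum_{j\preceq n}a_j$ are $0$ or $1$, so for $n\in S$
$$a_n=(-1)^{\#\{j\in S\,:\,j\prec n\}}=\prod_{j\in S\setminus\{n\}}\epsilon_{jn}.$$
Put $F=\prod_{n\in S}f_n$ and $G_n=F/f_n$. By (a) the $f_n$ are pairwise comaximal. Hence $\langle F\rangle$ is the orthogonal sum of the submodules generated by the $G_n$, which are isomorphic to $\Lambda/(f_n)$. The self-pairing of $G_n$ is $G_n/f_n$. By (a), $G_n\equiv a_nu_n^2\pmod{f_n}$ for a unit $u_n$ of $\Z[z]/(f_n)$. So the generator $u_n^{-1}G_n$ has self-pairing $a_n/f_n$, and
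$$\langle F\rangle\cong\bigoplus_{n\in S}a_n\langle f_n\rangle.$$
Thus $\Phi(\varphi)$ is represented by a knot with Blanchfield form $\langle F\rangle$.

If $\varphi$ and $\varphi'$ both take values in $\{0,1\}$, it follows that $\Phi(\varphi-\varphi')$ is represented by a knot whose Blanchfield form is presented by a matrix $\operatorname{diag}(F,-F')$. At $t=1$ this is $\operatorname{diag}(1,-1)$, so $g_{top}(\Phi(\varphi-\varphi'))\leq1$ by the theorem of Feller and Lewark. An arbitrary $\varphi$ is the sum of the differences $1_{\{\varphi\geq i\}}-1_{\{\varphi\leq-i\}}$ for $1\leq i\leq\max|\varphi|$. Hence $g_{top}(\Phi(\varphi))\leq\max|\varphi|$.

The last assertion follows as in the Banach--Mazur theorem. Let $X$ be countable and integral, with base point $x_0$. Let $\Omega$ be the set of $1$-Lipschitz functions $X\to\Z$ that vanish at $x_0$. It is closed in a countable product of finite sets, so there is a continuous surjection $2^\N\to\Omega$. Evaluation at $u\in X$ therefore defines $\varphi_u\in C(2^\N,\Z)$. Clearly $\max|\varphi_u-\varphi_v|\leq d(u,v)$, and the element $d(u,\cdot)-d(u,x_0)$ of $\Omega$ gives equality.
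\end{proof}

\section{Gates}\label{sec:gates}

In this section we introduce a class of smooth genus one cobordisms. We show that a knot with several such cobordisms can be modified without losing any of them, in such a way that every small filling has to imitate one of them homologically.

\subsection{Gates and their cobordisms}

Let $V=\left(\begin{smallmatrix}-1&1\\0&-1\end{smallmatrix}\right)$ be the Seifert matrix of the trefoil $T$, and let $\Delta=t-1+t^{-1}$. A \textbf{$T$-surface} is a Seifert surface, presented as a disk with bands, whose Seifert matrix in the basis given by the bands is a block sum of matrices $\pm V$ and $\pm V^T$. It carries a marked boundary point on the disk.

The knots in this section come with $T$-surfaces. For $-J$ we use the mirror image surface. For a connected sum we use the boundary connected sum formed next to the marked points.

For a Seifert matrix $A$, the meridians of the bands generate the Alexander module. The relations are given by $tA-A^T$, and the Blanchfield form by $\pm(1-t)(tA-A^T)^{-1}$. So the meridians $\eta_1,\eta_2$ of two bands in different blocks of a $T$-surface satisfy
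\begin{equation}\label{eq:Bl}
\Delta\eta_i=0,\qquad B\ell(\eta_i,\eta_j)=\pm\delta_{ij}/\Delta.
\end{equation}

\begin{defn}\label{def:gate}
Take two bands in different blocks of the $T$-surface of $J$. Cut both, and let $\mathcal L$ be the boundary of the resulting surface. The two bands are a \textbf{gate from $J$ to $x\in\C$} if there is a smooth oriented cobordism $G\subset S^3\times[0,1]$ from $\mathcal L$ to a knot representing $x$ such that
\begin{itemize}
\item $\chi(G)=0$ and every component of $G$ meets $\mathcal L$;
\item the marked point lies on the same component of $G$ as the knot representing $x$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:gate}\
\begin{enumerate}
\item A gate from $J$ to $x$ gives a smooth connected genus one cobordism from $J$ to any knot representing $x$. The meridians of the two bands are null-homotopic in its exterior.
\item A gate from $J$ to $x$ is also a gate from $-J$ to $-x$, and from $J\#Q$ to $x+[Q]$.
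\item The knot $T\#-T$ has a gate to $0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), stack the two saddles that cut the bands, the surface $G$, and a concordance. The result is connected and has Euler characteristic $-2$. Once a band is cut, its meridian bounds a disk disjoint from the link.

For (2), reflect $G$, or tie $Q$ into $G$ along an arc from the marked point to the far end.

For (3), cut one band of $T$ and its mirror image in $-T$. Then $\mathcal L$ is the double of a tangle consisting of an arc and a circle. The product of this tangle with an interval is a disk and a disjoint annulus in $B^4$, bounded by $\mathcal L$. The marked point lies on the disk. Puncturing the disk gives $G$.
\end{proof}

\subsection{Gates that die in a filling}

Let $Z$ be a filling of $J$. Identify $H_1(Z)/\text{torsion}$ with $\langle t\rangle$ so that the meridian of $J$ maps to $t^c$ with $c\geq1$. A gate of $J$ \textbf{dies in $Z$} if the meridians of both of its bands vanish in $H_1(Z;\Q[t^{\pm1}])$.

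Put $\zeta=e^{\pi i/(3c)}$, so that $\Delta(\zeta^c)=0$. Let $r(Z)$ be the largest number of classes in $H_2(Z;\Q[t^{\pm1}])$ whose intersection matrix is non-singular at $t=\zeta$. Such classes are linearly independent. So Theorem~\ref{thm:known}(1) gives
\begin{equation}\label{eq:r}
r(Z)\leq\beta_2(Z).
\end{equation}
The next proposition rests on the relation between linking forms and intersection forms that underlies the genus bounds of Gilmer \cite{Gil} and Cha \cite{Cha}. It is stated so that it can be iterated.

\begin{prop}\label{prop:reduce}
Suppose that a gate from $J$ to $x$ dies in a filling $Z$ of $J$. Then every knot representing $x$ has a filling $Z'$ with
$$\beta_2(Z')=\beta_2(Z)+2,\qquad r(Z')\geq r(Z)+4.$$
\end{prop}

\begin{proof}
Let $J'$ represent $x$, and let $\Sigma$ be the cobordism of Lemma~\ref{lem:gate}(1). The first homology of its exterior is infinite cyclic, generated by a meridian. Frame $\Sigma$ so that the push-off of every curve on $\Sigma$ is null-homologous in the exterior. Identify $\Sigma$ with the boundary of a solid torus $H$ minus two disks, and glue $H\times S^1$ to the exterior along $\Sigma\times S^1$. The result is a cobordism $Y$ from $M_J$ to $M_{J'}$ with $\chi(Y)=2$, and the inclusion of either end is an isomorphism on $H_1$. So $Z'=Z\cup Y$ is a filling of $J'$, with the same $c$, and $\beta_2(Z')=\beta_2(Z)+2$.

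We work with chains over $\Q[t^{\pm1}]$. Let $\eta_1,\eta_2$ be lifts of the meridians of the two bands. By \eqref{eq:Bl}, by hypothesis, and by Lemma~\ref{lem:gate}(1), there are $2$-chains $d_i$ in $M_J$, $p_i$ in $Z$ and $q_i$ in $Y$ with
$$\partial d_i=\Delta(t^c)\eta_i,\qquad\partial p_i=\partial q_i=\eta_i.$$
Consider the cycles $v_i=d_i-\Delta(t^c)p_i$ in $Z$ and $w_i=p_i-q_i$ in $Z'$.

At $t=\zeta$, the cycle $v_i$ becomes $d_i$, which lies in $\partial Z$. Hence it pairs trivially with every class from $Z$. The cycle $w_j$ crosses $M_J$ along $\eta_j$. So at $t=\zeta$ we have $v_i\cdot w_j=\pm d_i\cdot\eta_j=\pm\delta_{ij}$, by \eqref{eq:Bl}.

Take $r(Z)$ classes in $Z$ whose intersection matrix $U$ at $\zeta$ is non-singular, and append $v_1,v_2$ and $w_1,w_2$. At $\zeta$ the intersection matrix is
$$\begin{pmatrix}U&0&*\\0&0&E\\ {*}&\bar E^T&*\end{pmatrix}$$
with $E$ invertible. This matrix is non-singular.
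\end{proof}

\subsection{Forcing a gate to die}

We now use iterated commutators, as in the construction of $n$-trivial knots \cite{Sta}, to make a modification that each gate undoes. The idea of overwhelming the Cheeger--Gromov bound by large signatures is due to Cochran and Teichner \cite{CT}.

\begin{prop}\label{prop:modify}
Suppose that $K$ has $m\geq1$ gates, no two sharing a band, and that the $i$th is a gate to $s_i\in\C$. For each integer $L\geq1$ there is a knot $K'$, with a $T$-surface having the same Seifert matrix, that has the following properties.
\begin{enumerate}
\item The $i$th pair of bands is a gate from $K'$ to $s_i$.
\item Let $a\neq0$ and let $Z$ be a filling of $aK'\#Q$. If $L>2\beta_2(Z)+\gamma(aK\#Q)$, then one of these gates, on one of the $|a|$ copies of $\pm K'$, dies in $Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F$ be the $T$-surface of $K$. Choose a ball $D^2\times[0,L]\subset S^3$ that meets $F$ in exactly $2m$ vertical strips, one running along each band of the gates. To find it, thicken a short piece of each band and join the resulting balls by tubes in the complement of $F$. Removing neighborhoods of the strips leaves $\Pi\times[0,L]$, where $\Pi$ is a disk with $2m$ holes.

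Choose points $q_0,q_1\in\Pi$ joined by a short arc $\alpha$. The group $\pi_1(\Pi\setminus q_0,q_1)$ is free on a loop $y$ around $q_0$ and loops $x_i,x_i'$ around the two holes of the $i$th gate, $1\leq i\leq m$. For a based loop $w$, define a simple closed curve
$$c(w)=(q_0\times[0,1])\cup(\alpha\times\{0,1\})\cup\{(w(s),s):s\in[0,1]\},$$
pushed into the interior of $\Pi\times[0,1]$. A homotopy of $w$ in $\Pi\setminus q_0$ gives an isotopy of $c(w)$, and $c(1)$ bounds an embedded disk.

Suppose that $w=\prod_kg_ky^{\epsilon_k}g_k^{-1}$, where the $g_k$ are words in the $x_i,x_i'$ and $\epsilon_k=\pm1$. Passing the moving strand through the vertical one, once for each factor, turns $c(w)$ into $c(1)$. So $c(w)$ is null-homotopic in $\Pi\times[0,1]$, and it bounds an immersed disk in $(\Pi\times[0,1])\times I$. The $k$th double point has group element $g_k$ and sign $\epsilon\epsilon_k$, where $\epsilon=\pm1$ depends only on orientation conventions. Put
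$$\psi(w)=\sum_k\epsilon_kg_k\in\Z[H_1(\Pi)].$$
This defines a homomorphism on the normal closure of $y$, and $\psi([g,w])=(g-1)\psi(w)$, where $[g,w]=gwg^{-1}w^{-1}$.

Let $N=m^{2m}$, and define
$$w_0=y^{-\epsilon N},\qquad w_i=[x_i^{-1},[x_i,w_{i-1}]]\cdot[x_i'^{-1},[x_i',w_{i-1}]].$$
Then $w_m$ becomes trivial on setting $x_i=x_i'=1$ for any one $i$. Moreover
\begin{equation}\label{eq:psi}
\psi(w_m)=-\epsilon N\prod_{i=1}^m\ell_i,\qquad\ell_i=(2-x_i-x_i^{-1})+(2-x_i'-x_i'^{-1}).
\end{equation}

Place one copy of $c(w_m)$ in each layer $\Pi\times[l-1,l]$, and perform $+1$ surgery on all $L$ of them. Filling in all the holes shows that these curves form an unlink in $S^3$, so the result is again $S^3$. Let $F'$ and $K'$ be the images of $F$ and $K$. The curves are null-homologous in the complement of $F$, so the Seifert matrix is unchanged.

If the two bands of the $i$th gate are cut, the corresponding holes may be filled in. The surgery curves then form an unlink split from the cut surface. Thus cutting these bands in $F$ and in $F'$ gives the same marked link. This proves (1).

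For (2), put $J=aK'\#Q$ and $J_0=aK\#Q$, and suppose that none of the $m|a|$ gates dies. Let $\pi'$ be the kernel of $\pi_1(Z)\to\langle t\rangle$, and let $\pi''$ be the kernel of $\pi'\to H_1(\pi';\Q)=H_1(Z;\Q[t^{\pm1}])$. The group $\Gamma=\pi_1(Z)/\pi''$ is poly-torsion-free-abelian. Let $\phi:\pi_1(M_J)\to\Gamma$ be the induced map.

Let $E$ be the cobordism from $M_{J_0}$ to $M_J$ given by the $|a|L$ surgeries. We claim that $\phi$ extends over $E$. Viewed from $M_J$, the cobordism consists of $2$-handles attached along the meridians of the surgery curves. Each such meridian is null-homologous in its surgered layer. That layer misses a Seifert surface for $J$, so its fundamental group maps into the abelian group $\pi'/\pi''$. Hence $\phi$ kills these meridians, which proves the claim.

The surgery curves are null-homotopic in $M_{J_0}$. So, modulo classes from $M_{J_0}$, the module $H_2(E;\Z\Gamma)$ is free on the spheres formed from the cores of the handles and the immersed disks above. These spheres are pairwise disjoint. The element $\psi(w_m)$ is self-conjugate and has augmentation zero. Therefore, by \eqref{eq:psi}, each sphere has equivariant self-intersection $\pm\lambda$, where
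$$\lambda=1+2\epsilon\,\psi(w_m)=1-2N\prod_{i=1}^m\ell_i.$$
The sign is the same for all the spheres. Here $x_i,x_i'$ stand for the images in $\Gamma$ of the loops belonging to the relevant copy of $\pm K'$. They generate a free abelian subgroup $\mathcal A$ of $\pi'/\pi''$. By induction from $\mathcal A$ to $\Gamma$ and Fourier transform, the $L^2$-signature of the matrix $(\lambda)$ is the average of $\sign\chi(\lambda)$ over all characters $\chi:\mathcal A\to S^1$.

The loops $x_i,x_i'$ are conjugate to the meridians of the bands. So for each $i$ one of them, say $x_i$, is non-trivial in $\mathcal A$. Then $\chi(x_i)$ is uniformly distributed on $S^1$, and $|\arg\chi(x_i)|<\pi/(2m)$ with probability $1/(2m)$. Otherwise $\chi(\ell_i)\geq|1-\chi(x_i)|^2\geq m^{-2}$. Hence $\chi(\lambda)\leq1-2Nm^{-2m}<0$ with probability at least $\frac12$.

So $(\lambda)$ has $L^2$-signature at most $0$, whereas its ordinary signature is $1$. Summing over the spheres gives
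$$L\leq|\rho(M_J,\phi)-\rho(M_{J_0},\phi)|\leq2\beta_2(Z)+\gamma(J_0),$$
where the second inequality is Theorem~\ref{thm:known}. This contradicts the hypothesis on $L$.
\end{proof}

\section{Existence of nearly isometric embeddings in all categories}\label{sec:smooth}

\begin{thm}\label{thm:smooth}
Let $(X,d)$ be a countable integral metric space, and let $\theta:\Z_{\geq0}\to[0,\infty)$ be any function tending to infinity. There is a map $\kappa:X\to\C$, with algebraically slice values, such that
$$d(u,v)-\theta(d(u,v))\leq d_*(\kappa(u),\kappa(v))\leq d(u,v)$$
for all $u,v\in X$ and each of the metrics $d_*$.
\end{thm}

Proposition~\ref{prop:modify} produces a new common neighbor for classes that already have one. So we first place $X$ in a graph that can be built by steps of this kind. Such graphs are familiar from pursuit games \cite{NW}. The functions used below are a variant of Kat\v etov's \cite{Kat}.

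\begin{lem}\label{lem:graph}
The space $X$ embeds isometrically in the vertex set of a connected graph $\G$ whose vertices can be listed as $y_0,y_1,\dots$ with the following property. For each $n\geq1$ there is a $p(n)<n$ such that $y_{p(n)}$ is adjacent to $y_n$, and is equal or adjacent to every neighbor $y_j$ of $y_n$ with $j<n$.
\end{lem}

\begin{proof}
Say that $f:X\to\Z_{\geq0}$ is \textit{supported} on a finite non-empty set $E\subset X$ if $f=\min_{x\in E}(c_x+d(x,\cdot))$ for some integers $c_x\geq0$. Such an $f$ is $1$-Lipschitz, and one may take $c_x=f(x)$. These functions are the vertices of $\G$. Two of them are adjacent if $\sup|f-h|=1$.

Send $u\in X$ to $d(u,\cdot)$. Suppose that $d(u,v)=D$. The functions $\min(k+d(u,\cdot),\,D-k+d(v,\cdot))$, for $0\leq k\leq D$, form a path between the images of $u$ and $v$. Evaluation at $u$ shows that no path is shorter. So the embedding is isometric.

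Fix $x_0\in X$. For a finite set $E\ni x_0$ and an integer $R\geq0$, let $\G(E,R)$ be the finite set of vertices supported on $E$ with $f(x_0)\leq R$. Start from the single vertex $\G(\{x_0\},0)$, and exhaust $\G$ by steps of the following two kinds. For each new vertex $f$ we give an earlier vertex $f^*$ to serve as $y_{p(n)}$.

\textit{Passing from $R$ to $R+1$.} List the new vertices in any order, and put $f^*=\min(f,R+d(x_0,\cdot))\in\G(E,R)$. Suppose that $h\in\G(E,R+1)$ and $|h-f|\leq1$. Then $f^*\leq f\leq h+1$, and $h\leq\min(f+1,R+1+d(x_0,\cdot))=f^*+1$. This applies in particular to $h=f$.

\textit{Passing from $E$ to $E\cup\{z\}$.} List the new vertices in order of non-increasing $f(z)$. Given a new vertex $f$, let $g=\min_{x\in E}(f(x)+d(x,\cdot))$. Then $f=\min(g,f(z)+d(z,\cdot))$ and $f(z)<g(z)$. Put
$$f^*=\min(g,f(z)+1+d(z,\cdot)).$$
We have $f\leq f^*\leq f+1$, $f^*=f$ on $E$, and $f^*(z)=f(z)+1$. So $f^*$ is an earlier vertex adjacent to $f$.

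Let $h$ be an earlier neighbor of $f$. Then $h\leq f+1\leq f^*+1$. Since $f^*$ is $1$-Lipschitz, it suffices to check the inequality $f^*\leq h+1$ on a set supporting $h$. It holds on $E$, where $f^*=f$. If $h$ is not supported on $E$, then $h$ is new, so $h(z)\geq f(z)$ and the inequality holds at $z$ too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
We may assume that $X$ is the vertex set of $\G$. Let $\mathcal Z$ be the group of formal integer combinations of vertices whose coefficients sum to zero. We regard an oriented edge as the difference of its endpoints. The edges $e_n=y_n-y_{p(n)}$ form a spanning tree. So they are a basis of $\mathcal Z$, and in this basis the difference of any two vertices has coefficients in $\{0,\pm1\}$. Choose integers $D_n\geq0$ such that
\begin{equation}\label{eq:range}
\theta(D)\geq\diam\{y_0,\dots,y_n\}\quad\text{for all }D>D_n.
\end{equation}

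We inductively construct knots $A_n$ with $T$-surfaces. For $a=\sum a_ne_n$, write $J(a)$ for the connected sum of the knots $a_nA_n$. The inductive hypothesis is that, for each edge $e$ between vertices already treated, $J(e)$ is concordant to a knot with a gate to $0$.

Suppose that $A_1,\dots,A_{n-1}$ have been constructed. Let $y_j$ range over the neighbors of $y_n$ with $j<n$. Each $y_{p(n)}-y_j$ is zero or an edge. So by Lemma~\ref{lem:gate}(3) or by induction, $J(y_{p(n)}-y_j)$ is concordant to a knot $S_j$ with a gate to $0$. Let $K_n$ be the connected sum of the $S_j$. Its $j$th gate is a gate to $[K_n]-[S_j]$. Choose an integer $L_n$ such that
\begin{equation}\label{eq:L}
L_n>8D_n+\gamma\big(a_n(K_n\#-K_n)\,\#\,a_1A_1\#\cdots\#a_{n-1}A_{n-1}\big)
\end{equation}
for the finitely many integer vectors with $|a_1|,\dots,|a_n|\leq D_n+1$. Let $K_n'$ be the knot given by Proposition~\ref{prop:modify} with $L=L_n$, and put
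$$A_n=K_n'\#-K_n.$$
This knot is algebraically slice, and its $j$th gate is a gate to $-[S_j]$. Therefore $A_n\#S_j$, which is concordant to $J(y_n-y_j)$, has a gate to $0$. By Lemma~\ref{lem:gate}(2) the same holds for the opposite edge. This completes the induction.

Define $\kappa(u)=[J(u-y_0)]$. Fix $u\neq v$ and let $D=d(u,v)$. By Lemma~\ref{lem:gate}(1), each edge maps to a class of smooth slice genus at most one, so $g_s(J(u-v))\leq D$. Put $b=\beta(J(u-v))$. By \eqref{eq:sandwich}, we have $b\leq2D$, and it remains to show that $b/2\geq D-\theta(D)$.

Consider triples $(k,a,Z)$ in which $a\in\mathcal Z$ differs from $u-v$ by a sum of $k$ edges, and $Z$ is a filling of $J(a)$ with
$$\beta_2(Z)=b+2k,\qquad r(Z)\geq4k.$$
There is such a triple with $k=0$. By \eqref{eq:r}, every such triple has $k\leq b/2\leq D$. Choose one with $k$ maximal. Then $\beta_2(Z)\leq4D$, and the coefficients of $a$ in the basis $e_n$ are at most $D+1$ in absolute value.

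If $a\neq0$, let $n$ be the largest index with $a_n\neq0$. We claim that $D>D_n$. If not, then \eqref{eq:L} and Proposition~\ref{prop:modify}(2) show that, for some $j$, the $j$th gate on some copy of $\pm A_n$ dies in $Z$. This is a gate from $J(a)$ to the class
$$[J(a)]\mp([A_n]+[S_j])=[J(a\mp(y_n-y_j))].$$
Proposition~\ref{prop:reduce} then gives a triple with $k+1$ edges. This contradicts maximality and proves the claim.

Now consider the subgraph formed by $u$, $v$ and the $k$ edges. If $u$ and $v$ lie in the same component, then $D\leq k$. Otherwise, write $a$ as a combination of vertices. Its coefficients sum to $1$ over the component of $u$, and to $-1$ over the component of $v$. So $a\neq0$, and both components meet $\{y_0,\dots,y_n\}$. The two components have at most $k$ edges in total, so the claim and \eqref{eq:range} give
$$D\leq k+\diam\{y_0,\dots,y_n\}\leq k+\theta(D).$$
In both cases $b/2\geq k\geq D-\theta(D)$.
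\end{proof}

\begin{rem}\label{rem:theta}
The error $\theta$ arises because $L_n$ is fixed once and for all, so the signatures of $A_n$ say nothing about fillings whose Betti number is much larger than $L_n$. The Levine--Tristram signatures used in Section~\ref{sec:top} have no such limitation. One could remove $\theta$ for $d_s$ and $d_H$ by choosing the knots $B_n$ so that all of the genus one surfaces in that section are smooth. We have not been able to do this.
\end{rem}

\section{Self-similarities and satellite operators}\label{sec:self}

\subsection{Consequences of universality}

\begin{cor}\label{cor:sep}
Let $X$ be a separable metric space and let $0<\varepsilon<1$. There is a map $\kappa:X\to\C$ such that, for each of the metrics $d_*$,
$$(1-\varepsilon)d(u,v)-2\leq d_*(\kappa(u),\kappa(v))\leq d(u,v)+2.$$
For the two metrics on $\C^{top}$ one can take $\varepsilon=0$. None of the spaces $(\C^*,d_*)$ embeds coarsely in a reflexive Banach space.
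\end{cor}

\begin{proof}
Let $X_0$ be a countable dense subset of $X$, with the integral metric $\lceil d\rceil$. Moving each point of $X$ by at most $\frac12$ into $X_0$ changes distances by at most $2$. Now apply Theorem~\ref{thm:smooth} with $\theta(D)=\varepsilon D$, or Theorem~\ref{thm:top}. The last assertion follows from Kalton's theorem that the separable Banach space $c_0$ has no coarse embedding in a reflexive space \cite{Kal}.
\end{proof}

\begin{cor}\label{cor:self}
Let $k\geq1$ be an integer. For either metric on $\C^{top}$, there are infinitely many maps $\C^{top}\to\C^{top}$ with pairwise disjoint images that multiply all distances by $k$. For any $\theta$ as in Theorem~\ref{thm:smooth}, there are infinitely many injections $\C\to\C$ with pairwise disjoint images that send points at $d_s$-distance $D$ to points at $d_s$-distance between $kD-\theta(kD)$ and $kD$.
\end{cor}

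\begin{proof}
Give $\C^*\times\N$ the integral metric $k\,d_*(K,J)+|i-j|$. Apply Theorem~\ref{thm:top} or Theorem~\ref{thm:smooth}, and restrict to the subsets $\C^*\times\{i\}$. In the smooth case, first replace $\theta(D)$ by $\min(\theta(D),D/2)$, so that the embedding is injective.
\end{proof}

\subsection{Arbitrary winding number one operators}

\begin{thm}\label{thm:sat}
If $P$ is any pattern of winding number $\pm1$ then, on $\C$, $\C^{ex}$ and $\C^{top}$,
$$d_H^*(K,J)-1\leq d_H^*(P(K),P(J))\leq d_H^*(K,J).$$
\end{thm}

\begin{proof}
As in \cite{CDR,CH}, let $R$ be the winding number $\pm1$ pattern with $R(Q)=-P(K)\#P(K\#Q)$. Its value $\widetilde R$ on the unknot is slice. For $Q=-K\#J$, the knot $R(Q)$ is concordant to $-P(K)\#P(J)$. So we must compare the homology norms of $Q$ and $R(Q)$.

By \cite[Theorem 2.1]{CFHH} there is a smooth homology cobordism $Y$ between $M_Q$ and $M_{R(Q)}$. It is the union of $M_Q\times[0,1]$ and a slice disk exterior for $\widetilde R$, glued along a solid torus whose core is the meridian $\mu_Q$ of $Q$. The meridian $\mu$ of $R(Q)$ is freely homotopic in $Y$ to that of $\widetilde R$. Killing $\mu$ therefore kills the group of the slice disk exterior, hence $\mu_Q$, and hence $\pi_1(M_Q)$. So $\mu$ normally generates $\pi_1(Y)$.

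If $W$ realizes $\|Q\|_H^*$, then $W\cup Y$ is admissible for $R(Q)$. It has the same $\beta_2$ and $\sigma$, so $\|R(Q)\|_H^*\leq\|Q\|_H^*$.

If $W$ realizes $\|R(Q)\|_H^*$, then $W\cup-Y$ has boundary $M_Q$, and its fundamental group is normally generated by $\mu$. Perform surgery on a circle representing the null-homologous element $\mu_Q\mu^{\mp1}$. This preserves $H_1$ and $\sigma$ and increases $\beta_2$ by $2$. Afterwards $\mu_Q$ is a normal generator. Hence $\|Q\|_H^*\leq\|R(Q)\|_H^*+1$.
\end{proof}

\begin{thebibliography}{CFHH}

\bibitem[BF]{BF} M.~Borodzik and S.~Friedl, \textit{The unknotting number and classical invariants, I}, Algebr. Geom. Topol. \textbf{15} (2015).

\bibitem[Cha]{Cha} J.~C.~Cha, \textit{Topological minimal genus and $L^2$-signatures}, Algebr. Geom. Topol. \textbf{8} (2008); arXiv:math/0609411.

\bibitem[CG]{CG} J.~Cheeger and M.~Gromov, \textit{Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss--Bonnet theorem for open manifolds}, J. Differential Geom. \textbf{21} (1985).

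\bibitem[CDR]{CDR} T.~Cochran, C.~Davis and A.~Ray, \textit{Injectivity of satellite operators in knot concordance}, J. Topol. \textbf{7} (2014).

\bibitem[CFHH]{CFHH} T.~Cochran, B.~Franklin, M.~Hedden and P.~Horn, \textit{Knot concordance and homology cobordism}, Proc. Amer. Math. Soc. \textbf{141} (2013).

\bibitem[CH]{CH} T.~Cochran and S.~Harvey, \textit{The geometry of the knot concordance space}, Algebr. Geom. Topol. \textbf{18} (2018). Numbering follows the 2014 preprint, arXiv:1404.5076.

\bibitem[CHL]{CHL} T.~Cochran, S.~Harvey and C.~Leidy, \textit{Primary decomposition and the fractal nature of knot concordance}, Math. Ann. \textbf{351} (2011).

\bibitem[COT]{COT} T.~Cochran, K.~Orr and P.~Teichner, \textit{Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. \textbf{157} (2003).

\bibitem[CT]{CT} T.~Cochran and P.~Teichner, \textit{Knot concordance and von Neumann $\rho$-invariants}, Duke Math. J. \textbf{137} (2007).

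\bibitem[FL]{FL} P.~Feller and L.~Lewark, \textit{Balanced algebraic unknotting, linking forms and surfaces in three- and four-space}, J. Differential Geom. \textbf{127} (2024); arXiv:1905.08305.

\bibitem[GG]{GG} J.-M.~Gambaudo and \'E.~Ghys, \textit{Braids and signatures}, Bull. Soc. Math. France \textbf{133} (2005).

\bibitem[Gil]{Gil} P.~Gilmer, \textit{On the slice genus of knots}, Invent. Math. \textbf{66} (1982).

\bibitem[JLM]{JLM} S.~Jabuka, B.~Liu and A.~H.~Moore, \textit{Knot graphs and Gromov hyperbolicity}, arXiv:1912.03766.

\bibitem[Kal]{Kal} N.~Kalton, \textit{Coarse and uniform embeddings into reflexive spaces}, Q. J. Math. \textbf{58} (2007).

\bibitem[Kat]{Kat} M.~Kat\v etov, \textit{On universal metric spaces}, in: General topology and its relations to modern analysis and algebra VI, Heldermann, 1988.

\bibitem[Kon]{Kon} H.~Kondo, \textit{Knots of unknotting number $1$ and their Alexander polynomials}, Osaka J. Math. \textbf{16} (1979).

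\bibitem[Lev]{Lev} A.~S.~Levine, \textit{Nonsurjective satellite operators and piecewise-linear concordance}, Forum Math. Sigma \textbf{4} (2016).

\bibitem[Liv]{Liv} C.~Livingston, \textit{The stable $4$-genus of knots}, Algebr. Geom. Topol. \textbf{10} (2010).

\bibitem[Mar]{Mar} J.~March\'e, \textit{Comportement \`a l'infini du graphe gordien des n\oe uds}, arXiv:math/0503143.

\bibitem[NW]{NW} R.~Nowakowski and P.~Winkler, \textit{Vertex-to-vertex pursuit in a graph}, Discrete Math. \textbf{43} (1983).

\bibitem[Sak]{Sak} T.~Sakai, \textit{A remark on the Alexander polynomials of knots}, Math. Sem. Notes Kobe Univ. \textbf{5} (1977).

\bibitem[Sta]{Sta} T.~Stanford, \textit{Braid commutators and Vassiliev invariants}, Pacific J. Math. \textbf{174} (1996).

\end{thebibliography}

\end{document}
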